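\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremal}{Theorem}
\renewcommand{\thetheoremal}{\Alph{theoremal}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Bieberbach's inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the bounded symmetric domains on which Bieberbach's inequality $|a_2|\le 2$ remains true for starlike mappings and for mappings with parametric representation: they are exactly the domains of tube type. On every bounded symmetric domain the inequality holds with the constant $3\sqrt3/2$, and this constant is sharp for the Euclidean ball of any dimension $n\ge2$. Both results come from a Carath\'eodory lemma valid in all degrees, which also yields an inequality of Fekete--Szeg\H{o} type and a growth theorem with optimal exponent.
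\end{abstract}
\maketitle

\section{Introduction}

The coefficient problem for univalent functions began with the case $m=2$ of the following theorem, due to Bieberbach. The general case was settled by de Branges \cite{dB}.

\begin{theoremal}\label{A}
If $f(\zeta)=\zeta+\sum_{m\ge2}a_m\zeta^m$ is holomorphic and injective in the unit disk $\mathbb D$, then $|a_m|\le m$ for every $m\ge 2$.
\end{theoremal}

Let $\Omega$ be the open unit ball of a norm on $\mathbb C^n$. We expand a normalized holomorphic mapping $f:\Omega\to\mathbb C^n$ into homogeneous polynomials,
\[
f(z)=z+A_2(z)+A_3(z)+\cdots,\qquad \|A_m\|=\max_{\|z\|=1}\|A_m(z)\|.
\]
For $n\ge2$, injectivity gives no control of $\|A_2\|$. One therefore works with the starlike mappings, or with the larger class $S^0(\Omega)$ of mappings with parametric representation. For $n=1$ the latter contains all normalized univalent functions.

Even in these classes the answer depends on the domain. On the polydisk one has $\|A_2\|\le2$ (see \cite{Poreda,Gong}). On the Euclidean ball $\mathbb B^2$, Roper and Suffridge \cite{RS} found that
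\begin{equation}\label{RSmap}
f(z)=\Big(z_1,\ z_2+\frac{3\sqrt3}{2}z_1^2\Big)
\end{equation}
is starlike, so the inequality fails there. Xu and Ren \cite{XR} cited this example and the lack of sharp results in higher dimensions as motivation for turning to the quaternions, where they proved Theorem \ref{A} for slice starlike functions. This leaves two questions about the complex setting. Which property of the domain decides whether Bieberbach's inequality holds? What replaces it when it fails?

The earlier sharp results known to us concern single components of $A_2(z)$ or mappings of a special form. For a unit vector $z$, the component of $A_2(z)$ along $z$ is at most $2$ \cite{GHK}. Bracci \cite{Bracci} proved that on $\mathbb B^2$ the orthogonal component is at most $3\sqrt3/2$; see also \cite{BR}. Together these give $\|A_2\|\le\sqrt{43}/2$ on $\mathbb B^2$. Hamada and Kohr \cite{HK} obtained bounds for individual coefficients on bounded symmetric domains. Sharp bounds for the norm are available for mappings that are scalar multiples of the identity map at each point, see for instance \cite{SMH}.

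Our main result answers both questions for bounded symmetric domains, which we always take in the Harish-Chandra realization. Put
\[
b(\Omega)=\sup\{\|A_2\|: f\in S^0(\Omega)\}.
\]

\begin{theorem}\label{main}
Let $\Omega$ be a bounded symmetric domain. Then
\begin{enumerate}
\item $2\le b(\Omega)\le 3\sqrt3/2$;
\item $b(\Omega)=2$ if and only if $\Omega$ is of tube type;
\item $b(\Omega)=3\sqrt3/2$ if $\Omega$ is a ball $\mathbb B^n$ with $n\ge2$, or has such a ball as a factor.
\end{enumerate}
The supremum $b(\Omega)$ is unchanged if it is taken over starlike mappings only.
\end{theorem}

Thus Bieberbach's inequality holds on polydisks, on Lie balls, on the unit balls of square, symmetric and even-order skew-symmetric matrices, on the exceptional domain of dimension $27$, and on their products. It fails on every other bounded symmetric domain. Moreover, \eqref{RSmap} is the worst possible counterexample among all these domains. For the ball we can say more.

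\begin{theorem}\label{ball}
Let $f\in S^0(\mathbb B^n)$ and $\|z\|=1$. Then
\[
\|A_2(z)\|^2+\frac{2}{25}\,|\langle A_2(z),z\rangle|^2\le\frac{27}{4}.
\]
In particular, $\|A_2(z)\|=3\sqrt3/2$ is possible only if $A_2(z)$ is orthogonal to $z$.
\end{theorem}

In one variable, estimates for starlike functions rest on Carath\'eodory's lemma for functions of positive real part. In several variables the corresponding class is the family $\mathcal M(\Omega)$ of Definition \ref{defM}. For a general norm, its homogeneous terms of degree $m$ are known to have norm at most $4m$ \cite{GHK}. Set
\[
c_m=\frac{(m+1)^{(m+1)/2}}{m^{m/2}},\qquad\text{so that}\quad c_2=\frac{3\sqrt3}{2},\quad c_m<\sqrt{e(m+1)}.
\]

\begin{theorem}\label{Cara}
Let $\Omega$ be a bounded symmetric domain and let $m\ge2$. Denote by $\kappa_m(\Omega)$ the supremum of $\|P_m\|$ over all $h(z)=z+P_2(z)+P_3(z)+\cdots$ in $\mathcal M(\Omega)$. Then
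\[
2\le\kappa_m(\Omega)\le c_m .
\]
The lower bound is an equality if and only if $\Omega$ is of tube type. The upper bound is an equality if $\Omega$ is a ball $\mathbb B^n$ with $n\ge 2$, or has such a ball as a factor.
\end{theorem}

As a first application we obtain an inequality of Fekete--Szeg\H{o} type, with no assumption that the Taylor terms are of one-dimensional type (compare \cite{EJ}). We write $A_2(z,w)$ for the symmetric bilinear form of $A_2$.

\begin{theorem}\label{FS}
Let $f$ be a normalized starlike mapping of a bounded symmetric domain $\Omega$. Then
\[
\big\|A_3(z)-A_2(z,A_2(z))\big\|\le\frac{\kappa_3(\Omega)}{2},\qquad \|z\|=1.
\]
If $A_j=0$ for $2\le j<m$, then $\|A_m\|\le\kappa_m(\Omega)/(m-1)$. Both estimates are sharp. The first constant equals $1$ for tube type and $8\sqrt3/9$ for $\mathbb B^n$, $n\ge2$.
\end{theorem}

The second application lowers the exponent $2$ in the general growth estimate of \cite{GHK} for $\mathcal M(\Omega)$.

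\begin{theorem}\label{growth}
Let $\Omega$ be a bounded symmetric domain and $h\in\mathcal M(\Omega)$. Then
\[
\|h(z)\|\le\frac{\sqrt{2e}\,\|z\|}{(1-\|z\|)^{3/2}},\qquad z\in\Omega.
\]
For $\Omega=\mathbb B^n$, $n\ge2$, no such estimate holds with a smaller exponent.
\end{theorem}

The classical method restricts $h$ to complex lines through the origin, and so it sees only one component of $P_m$. We use curved analytic disks instead. We move an extremal disk by the flow of $-h$ and differentiate the Schwarz--Pick inequality in time. For the ball and $m=2$, our disks are the degree two extremals that occur in the three-point Pick problem studied by Kosi\'nski and Zwonek \cite{KZ}. The averaging over roots of unity in Lemma \ref{SP} is the classical device of F.~Wiener. The counterexamples on domains not of tube type are obtained differently, by adding an infinitesimal rotation with a holomorphic factor to the generator of a mapping close to the Koebe mapping.

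We should say what is not proved here. The question at the end of \cite{XR}, whether Theorem \ref{A} holds for all injective slice regular functions, is not settled. Nor do we find the sharp bound for $\|A_m\|$ when $m\ge3$, except under the gap condition of Theorem \ref{FS}.

The paper is arranged as follows. Sect.~2 collects the facts we need about the Loewner equation and about bounded symmetric domains. Sect.~3 contains the examples and the main lemmas. Theorems \ref{main}--\ref{FS} are proved in Sect.~4, and Theorem \ref{growth} in Sect.~5.

\section{Preliminaries}

Let $X$ be $\mathbb C^n$ with a norm $\|\cdot\|$, and let $\Omega$ be its open unit ball. A complex linear functional $\nu$ \emph{supports} a vector $z\ne0$ if $\|\nu\|=1$ and $\nu(z)=\|z\|$. A holomorphic mapping $f:\Omega\to X$ is \emph{normalized} if $f(0)=0$ and $Df(0)=I$. It is \emph{starlike} if it is biholomorphic onto a domain that is starlike with respect to $0$.

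\begin{definition}\label{defM}
The class $\mathcal M(\Omega)$ consists of the normalized holomorphic mappings $h:\Omega\to X$ such that $\re\nu(h(z))>0$ whenever $z\in\Omega\setminus\{0\}$ and $\nu$ supports $z$.
\end{definition}

On $\mathbb B^n$ this condition reads $\re\langle h(z),z\rangle>0$. The next result is standard; see \cite{Suf,GHK} and \cite[Chapters 6 and 8]{GK}.

\begin{theorem}\label{Loewner}
Suppose that $h(\cdot,t)\in\mathcal M(\Omega)$ for $t\ge0$ and that $h(z,\cdot)$ is measurable for each $z$. Then the problem
\begin{equation}\label{ODE}
\frac{\partial v}{\partial t}=-h(v,t),\qquad v(z,0)=z,
\end{equation}
has a unique solution for $t\ge0$. Each $v(\cdot,t)$ is a holomorphic self-mapping of $\Omega$ with $v(0,t)=0$ and $Dv(0,t)=e^{-t}I$, and the limit $f=\lim_{t\to\infty}e^tv(\cdot,t)$ exists locally uniformly.

The limits obtained when $h$ does not depend on $t$ are exactly the normalized starlike mappings. In this case
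\begin{equation}\label{star}
Df(z)h(z)=f(z),\qquad z\in\Omega.
\end{equation}
\end{theorem}

The class $S^0(\Omega)$ is the set of all limits $f$ in Theorem \ref{Loewner}.

Now let $\Omega$ be a bounded symmetric domain. In its Harish-Chandra realization, it is the open unit ball of a finite-dimensional JB$^*$-triple $X$ with triple product $\{x,y,z\}$. The extreme points of $\overline\Omega$ are the maximal tripotents. For such a point $\xi$ we have the Peirce decomposition $X=X_2\oplus X_1$ into the eigenspaces of $z\mapsto\{\xi,\xi,z\}$ for the eigenvalues $1$ and $1/2$, and $\xi\in X_2$. Let $\pi_2$ and $\pi_1$ be the corresponding projections. We use only the following facts, which can be found in \cite{Loos,Kaup,FR}.

\begin{proposition}\label{Jordan}
Let $\xi$ be an extreme point of $\overline\Omega$.
\begin{enumerate}
\item The modulus of every polynomial attains its maximum over $\overline\Omega$ at some extreme point.
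\item If $|\lambda|=1$, then $\lambda\pi_2+\pi_1$ is an isometry of $X$.
\item For $0<r<1$ there is a biholomorphic automorphism $g_r$ of $\Omega$ with $g_r(0)=r\xi$ and
\[
Dg_r(0)=T_r:=(1-r^2)\,\pi_2+\sqrt{1-r^2}\,\pi_1 .
\]
\item For $w\in X_1$, the operator $L_wz=2\{w,\xi,z\}-2\{\xi,w,z\}$ generates a one-parameter group of linear isometries of $X$, and $L_w\xi=w$.
\item The domain $\Omega$ is of tube type if and only if $X_1=\{0\}$. This does not depend on the choice of $\xi$.
\end{enumerate}
\end{proposition}

For $\Omega=\mathbb B^n$ all of this is elementary. Every unit vector $\xi$ is an extreme point, $\pi_2z=\langle z,\xi\rangle\xi$, $\pi_1=I-\pi_2$, and
\[
g_r(z)=\frac{r\xi+\pi_2z+\sqrt{1-r^2}\,\pi_1z}{1+r\langle z,\xi\rangle},\qquad
L_wz=\langle z,\xi\rangle w-\langle z,w\rangle\xi .
\]

By (2) and convexity, $\lambda\pi_2+\pi_1$ is a contraction for $0\le\lambda\le1$. Applying this with $\lambda=b/a$ to the vector $a\pi_2z+b\pi_1z$, we get
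\begin{equation}\label{mono}
\|a\,\pi_2z+b\,\pi_1z\|\ge b\|z\|\qquad\text{whenever } a\ge b>0 .
\end{equation}

\section{Examples and Lemmas}

We begin with two known families. The second contains the generator of \eqref{RSmap}.

\begin{example}\label{Koebe}
Let $\ell$ be a linear functional of norm one on $X$. Then
\[
h(z)=\frac{1+\ell(z)^{m-1}}{1-\ell(z)^{m-1}}\,z
\]
belongs to $\mathcal M(\Omega)$, since the scalar factor has positive real part. Here $P_m(z)=2\ell(z)^{m-1}z$, so $\|P_m\|=2$.
\end{example}

\begin{example}\label{shear}
Let $n\ge2$ and let $e_1,\dots,e_n$ be the standard basis. The mapping $h(z)=z-c_mz_1^me_2$ belongs to $\mathcal M(\mathbb B^n)$, and $\|P_m\|=c_m$. For any other bounded symmetric domain $\Omega'$, the mapping $(z,z')\mapsto(h(z),z')$ has the same properties on $\mathbb B^n\times\Omega'$.
\end{example}

\begin{proof}
The maximum of $x^my$ on the circle $x^2+y^2=1$ is $1/c_m$. Hence $\re\langle h(z),z\rangle\ge\|z\|^2-\|z\|^{m+1}>0$ for $0<\|z\|<1$. The norm of the product is the maximum of the two norms. A supporting functional for it is a convex combination of supporting functionals for the factors in which the maximum is attained, and the last assertion follows.
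\end{proof}

To treat all domains not of tube type, we need two lemmas. The first says that an infinitesimal rotation in a direction of $X_1$ is almost complex tangential near the circle through $\xi$.

\begin{lemma}\label{rotation}
Suppose that $\Omega$ is not of tube type. Then there are an inner product $(\cdot|\cdot)$ on $X$ with norm $|\cdot|\le\|\cdot\|$, a vector $\xi$ with $|\xi|=\|\xi\|=1$, a linear operator $L$ and a constant $K>0$ with the following properties. The vector $L\xi$ is nonzero and orthogonal to $\xi$, and for $\ell(z)=(z|\xi)$ we have
\begin{equation}\label{rot}
\re\nu(Lz)=0,\qquad |\nu(Lz)|\le K\|z\|\sqrt{1-|\ell(z)|^2}
\end{equation}
whenever $z\in\Omega\setminus\{0\}$ and $\nu$ supports $z$.
\end{lemma}

\begin{proof}
Average an inner product over the compact group of linear isometries of $X$, and scale it so that the maximum of $|\cdot|$ on $\overline\Omega$ is $1$. This maximum is attained at an extreme point $\xi$. The isometry $\pi_1-\pi_2$ preserves the inner product, so $X_1$ is orthogonal to $X_2$. By Proposition \ref{Jordan}(5) we may choose $u\in X_1\setminus\{0\}$. Put $L=L_u$. Then $L\xi=u$ is orthogonal to $\xi$.

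Let $\nu$ support $z$ and let $w\in X_1$. The function $t\mapsto\re\nu(e^{tL_w}z)$ is at most $\|z\|$ on $\mathbb R$, with equality at $t=0$. Therefore $\re\nu(L_wz)=0$. Writing $z=\ell(z)\xi+z'$, we have
\[
\nu(L_wz)=\ell(z)\nu(w)+\nu(L_wz').
\]
Taking real parts with $w=iu$ gives $\im\big(\ell(z)\nu(u)\big)=\re\nu(L_{iu}z')$. Taking imaginary parts with $w=u$ then gives
\[
|\nu(Lz)|=|\im\nu(L_uz)|\le\|L_{iu}z'\|+\|L_uz'\|\le K|z'|
\]
for some constant $K$. Finally,
\[
|z'|^2=|z|^2-|\ell(z)|^2\le\|z\|^2-|\ell(z)|^2\le\|z\|^2\big(1-|\ell(z)|^2\big).\qedhere
\]
\end{proof}

The second lemma is a statement in one variable. Its point is that $p'(0)$ falls short of $2$ only by $O(\sigma^2)$, while $q'(0)$ is of order $\sqrt\sigma$.

\begin{lemma}\label{scalar}
For each $\sigma>0$ there are holomorphic functions $p$ and $q$ on $\mathbb D$ such that $p(0)=1$, $q(0)=0$,
\begin{equation}\label{pq}
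\re p(\zeta)>\sqrt{1-|\zeta|^2}\;|\im q(\zeta)|,\qquad\zeta\in\mathbb D,
\end{equation}
and
\[
p'(0)=2-\frac{4\sigma^2}{(1+\sigma)(1+2\sigma)},\qquad
q'(0)=\frac{2\sqrt\sigma}{(1+\sigma)(1+2\sigma)} .
\]
\end{lemma}

\begin{proof}
Put $s=(1-\zeta)/(1+\zeta)$ and $x=\re s$. Then $x>0$ and $1-|\zeta|^2=4x/|1+s|^2\le4x$. Let $S=s+\sigma=U+iV$, so that $U=x+\sigma$. With $N=(1+\sigma)^2/(1+2\sigma)$, define
\[
p=N\Big(\frac1S+\frac{\sigma}{S^2}\Big),\qquad
q=\frac{N\sqrt\sigma}{2}\Big(\frac1{S^2}-\frac1{(1+\sigma)^2}\Big).
\]
At $\zeta=0$ we have $S=1+\sigma$ and $dS/d\zeta=-2$. This gives the stated values of $p$, $q$, $p'$ and $q'$ at the origin.

Since $U>\sigma$, the inequality of the arithmetic and geometric means yields
\[
\re\Big(\frac1S+\frac\sigma{S^2}\Big)=\frac{U^2(U+\sigma)+xV^2}{|S|^4}
>\frac{U^3+xV^2}{|S|^4}\ge\sqrt{\sigma x}\;\frac{2U|V|}{|S|^4}
=\sqrt{\sigma x}\;\Big|\im\frac1{S^2}\Big| .
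\]
Hence $\re p>2\sqrt x\,|\im q|$, which implies \eqref{pq}.
\end{proof}

\begin{example}\label{nontube}
Suppose that $\Omega$ is not of tube type and let $m\ge2$. With the notation of Lemmas \ref{rotation} and \ref{scalar}, the mapping
\[
h(z)=p\big(\ell(z)^{m-1}\big)\,z+\frac1K\,q\big(\ell(z)^{m-1}\big)\,Lz
\]
belongs to $\mathcal M(\Omega)$. If $\sigma$ is small enough, then $\|P_m\|>2$.
\end{example}

\begin{proof}
Since $|\ell(z)|\le\|z\|$, $p(0)=1$ and $q(0)=0$, the mapping $h$ is holomorphic on $\Omega$ and normalized. Let $\nu$ support $z$ and put $\zeta=\ell(z)^{m-1}$, so that $|\zeta|\le|\ell(z)|$. By \eqref{rot} and \eqref{pq},
\begin{align*}
\re\nu(h(z))&=\|z\|\re p(\zeta)-\frac1K\,\im q(\zeta)\,\im\nu(Lz)\\
&\ge\|z\|\Big(\re p(\zeta)-\sqrt{1-|\zeta|^2}\,|\im q(\zeta)|\Big)>0 .
\end{align*}
Thus $h\in\mathcal M(\Omega)$. Next, $P_m(\xi)=p'(0)\xi+K^{-1}q'(0)L\xi$, and the two terms are orthogonal. Therefore
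\[
\|P_m(\xi)\|^2\ge|P_m(\xi)|^2=p'(0)^2+\frac{|L\xi|^2}{K^2}\,q'(0)^2
=4+\frac{4|L\xi|^2}{K^2}\,\sigma+O(\sigma^2)
\]
as $\sigma\to0$. The right side exceeds $4$ for small $\sigma$.
\end{proof}

We turn to the upper bounds. They rest on a Schwarz--Pick lemma for higher coefficients.

\begin{lemma}\label{SP}
Let $\xi$ be an extreme point of $\overline\Omega$, let $0<r<1$ and let $m\ge2$. If $\varphi(\zeta)=\sum_{j\ge1}b_j\zeta^j$ maps $\mathbb D$ holomorphically into $\Omega$ and $b_1=r\xi$, then $\|T_r^{-1}b_m\|\le1$.
\end{lemma}

\begin{proof}
By the Schwarz lemma, $\|\varphi(\zeta)/\zeta\|\le1$. Put $k=m-1$ and $\omega=e^{2\pi i/k}$. The formula
\[
\psi(\zeta^k)=\frac1k\sum_{j=1}^{k}\frac{\varphi(\omega^j\zeta)}{\omega^j\zeta}
\]
defines a holomorphic mapping $\psi:\mathbb D\to\overline\Omega$ with $\psi(0)=r\xi$ and $\psi'(0)=b_m$. Since $\psi(0)\in\Omega$, the maximum principle gives $\psi(\mathbb D)\subset\Omega$. Now $g_r^{-1}\circ\psi$ maps $\mathbb D$ into $\Omega$ and vanishes at $0$. So its derivative at $0$, which is $T_r^{-1}b_m$, has norm at most $1$.
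\end{proof}

The next proposition is the central estimate. It controls both Peirce components of $P_m(\xi)$ at once.

\begin{proposition}\label{key}
Let $h(z)=z+\sum_{j\ge2}P_j(z)$ belong to $\mathcal M(\Omega)$, and let $\xi$ be an extreme point of $\overline\Omega$. Then, for $m\ge2$ and $0<r<1$,
\begin{equation}\label{keyineq}
\Big\|\frac{1}{1+r^2}\,\pi_2P_m(\xi)+\sqrt{1-r^2}\;\pi_1P_m(\xi)\Big\|\le\frac1{r^m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v(z,t)=e^{-t}z+\sum_{j\ge2}V_j(z,t)$ be the solution of \eqref{ODE} for this $h$, expanded into homogeneous polynomials. It is smooth in $(z,t)$, so
\[
V_m(\xi,t)=-tP_m(\xi)+o(t),\qquad t\to0^+ .
\]
Fix $y\in X$ with $\|y\|=1$, and consider the analytic disk in $\Omega$ given by
\[
\varphi(\zeta)=\zeta\,g_r(\zeta^{m-1}y)=\zeta\,r\xi+\zeta^m\,T_ry+O(\zeta^{2m-1}).
\]
For $j\ge2$ we have $V_j(\varphi(\zeta),t)=\zeta^jr^jV_j(\xi,t)+O(\zeta^{j+m-1})$, and $j+m-1>m$. Hence the coefficients of $\zeta$ and $\zeta^m$ in $v(\varphi(\zeta),t)$ are
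\[
re^{-t}\xi\qquad\text{and}\qquad e^{-t}T_ry+r^mV_m(\xi,t).
\]
Lemma \ref{SP}, with $re^{-t}$ in place of $r$, gives
\begin{equation}\label{moved}
\Big\|T_{re^{-t}}^{-1}\big(e^{-t}T_ry+r^mV_m(\xi,t)\big)\Big\|\le1,\qquad t\ge0 .
\end{equation}

Differentiating separately on $X_2$ and on $X_1$, we find
\[
e^{-t}\,T_{re^{-t}}^{-1}T_r=I-tM+o(t),\qquad
M=\frac{1+r^2}{1-r^2}\,\pi_2+\frac1{1-r^2}\,\pi_1 .
\]
Put
\[
u=r^mM^{-1}T_r^{-1}P_m(\xi)=r^m\Big(\frac1{1+r^2}\,\pi_2+\sqrt{1-r^2}\,\pi_1\Big)P_m(\xi).
\]
Then \eqref{moved} becomes
\begin{equation}\label{inf}
\|y-tM(y+u)\|\le1+o(t),\qquad t\to0^+ .
\end{equation}

We must show that $\|u\|\le1$. Suppose that $\|u\|=1+\delta$ with $\delta>0$, and choose $y=-u/\|u\|$. Then $y+u=-\delta y$. By \eqref{mono}, the left side of \eqref{inf} equals
\[
\|(I+t\delta M)y\|\ge1+\frac{t\delta}{1-r^2}.
\]
This contradicts \eqref{inf} for small $t$.
\end{proof}

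\section{Coefficient Estimates}

\begin{proof}[Proof of Theorem \ref{Cara}]
Let $h\in\mathcal M(\Omega)$ and let $\xi$ be an extreme point of $\overline\Omega$. Take $r^2=m/(m+1)$ in \eqref{keyineq} and divide by $\sqrt{1-r^2}$. We obtain
\begin{equation}\label{refined}
\big\|\lambda_m^{-1}\pi_2P_m(\xi)+\pi_1P_m(\xi)\big\|\le c_m,\qquad
\lambda_m=\frac{2m+1}{(m+1)^{3/2}} .
\end{equation}
For $m\ge2$ we have $(m+1)^3-(2m+1)^2=m(m^2-m-1)>0$, so $\lambda_m<1$. By \eqref{mono}, it follows that $\|P_m(\xi)\|\le c_m$.

If $\Omega$ is of tube type, then $\pi_2=I$, and \eqref{keyineq} reads $\|P_m(\xi)\|\le(1+r^2)r^{-m}$. Letting $r\to1$ gives $\|P_m(\xi)\|\le2$.

Proposition \ref{Jordan}(1), applied to $\nu\circ P_m$ for each functional $\nu$ of norm one, extends these bounds from the extreme points to all of $\overline\Omega$. Hence $\kappa_m(\Omega)\le c_m$ always, and $\kappa_m(\Omega)\le2$ for tube type.

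In the other direction, $\kappa_m(\Omega)\ge2$ by Example \ref{Koebe}, and $\kappa_m(\Omega)>2$ by Example \ref{nontube} if $\Omega$ is not of tube type. The last assertion follows from Example \ref{shear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in S^0(\Omega)$ be generated by $h(z,t)=z+P_2(z,t)+\cdots$, and write $v(z,t)=e^{-t}z+V_2(z,t)+\cdots$. The quadratic terms in \eqref{ODE} give
\[
\frac{\partial V_2}{\partial t}=-V_2-e^{-2t}P_2(z,t)\quad\text{for a.e. }t,\qquad V_2(z,0)=0 .
\]
Since $A_2=\lim_{t\to\infty}e^tV_2(\cdot,t)$, we obtain
\begin{equation}\label{average}
A_2(z)=-\int_0^\infty e^{-t}P_2(z,t)\,dt .
\end{equation}
Thus $\|A_2\|\le\kappa_2(\Omega)$. Conversely, by Theorem \ref{Loewner} every $h\in\mathcal M(\Omega)$ generates a starlike mapping, and for this mapping $A_2=-P_2$. So the supremum of $\|A_2\|$ equals $\kappa_2(\Omega)$, both over $S^0(\Omega)$ and over the starlike mappings. It remains to apply Theorem \ref{Cara} with $m=2$.
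\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Take $\xi=z$ and $m=2$ in \eqref{refined}. Since $\lambda_2^2=25/27$, we see that $-P_2(z,t)$ lies, for every $t$, in the closed convex set
\[
\Big\{w\in\mathbb C^n:\ \|w\|^2+\frac2{25}|\langle w,z\rangle|^2\le\frac{27}4\Big\}.
\]
By \eqref{average}, $A_2(z)$ is an average of such vectors, so it lies in the same set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FS}]
Let $h=z+\sum_{j\ge2}P_j$ be related to $f$ by \eqref{star}. The terms of degrees two and three in \eqref{star} give
\[
P_2=-A_2,\qquad A_3(z)-A_2(z,A_2(z))=-\tfrac12P_3(z).
\]
This proves the first inequality. It is sharp because every $h\in\mathcal M(\Omega)$ comes from a starlike mapping. The stated values follow from Theorem \ref{Cara} and $c_3=16\sqrt3/9$.

Comparing terms in \eqref{star} inductively shows that $A_j=0$ for $2\le j<m$ if and only if $P_j=0$ for $2\le j<m$. In that case $P_m=-(m-1)A_m$, which proves the second inequality.

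For its sharpness, let $h\in\mathcal M(\Omega)$ be arbitrary and let $\omega=e^{2\pi i/(m-1)}$. The mapping
\[
\frac1{m-1}\sum_{j=1}^{m-1}\omega^{-j}h(\omega^jz)
\]
belongs to $\mathcal M(\Omega)$. It has the same term $P_m$ as $h$, and it has no terms of degree $j$ with $2\le j<m$. The starlike mapping that it generates therefore satisfies the gap condition and has $\|A_m\|=\|P_m\|/(m-1)$.
\end{proof}

\section{Growth Theorem}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $r=\|z\|$. By Theorem \ref{Cara} and the Cauchy--Schwarz inequality,
\begin{align*}
\|h(z)\|&\le\sqrt e\sum_{m\ge1}\sqrt{m+1}\;r^m
\le\sqrt e\,\Big(\sum_{m\ge1}(m+1)r^m\Big)^{1/2}\Big(\sum_{m\ge1}r^m\Big)^{1/2}\\
&=\frac{r\sqrt{e(2-r)}}{(1-r)^{3/2}}\le\frac{\sqrt{2e}\;r}{(1-r)^{3/2}} .
\end{align*}

To see that the exponent is optimal on $\mathbb B^n$, fix $0<\rho<1$ and consider the normalized mapping
\[
h_\rho(z)=\frac{1+\rho z_1}{1-\rho z_1}\,z+\frac{2\rho\sqrt{1-\rho^2}\;z_1^2}{(1-\rho z_1)^2}\,e_2 .
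\]
For $z\in\mathbb B^n$ we have
\[
1-\rho^2|z_1|^2>(1-\rho^2)+\rho^2|z_2|^2\ge2\rho\sqrt{1-\rho^2}\,|z_2| .
\]
Hence, for $z\ne0$,
\[
\re\langle h_\rho(z),z\rangle\ge
\frac{\|z\|^2(1-\rho^2|z_1|^2)-2\rho\sqrt{1-\rho^2}\,|z_1|^2|z_2|}{|1-\rho z_1|^2}>0 ,
\]
and so $h_\rho\in\mathcal M(\mathbb B^n)$. The second component of $h_\rho(\rho e_1)$ equals $2\rho^3(1-\rho^2)^{-3/2}$. Letting $\rho\to1$ completes the proof.
\end{proof}

Theorem \ref{main} gives the exact value of $b(\Omega)$ for domains of tube type and for domains with a ball of dimension at least two as a factor. In the remaining cases it shows only that $2<b(\Omega)\le3\sqrt3/2$.

\medskip
\noindent\textbf{Open question.} What is $b(\Omega)$ when $\Omega$ is the unit ball of the $p\times q$ complex matrices with $2\le p<q$?

\end{document}
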